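\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\h{\mathbf h}
\def\e{\varepsilon}

\title{Diagonal Diophantine inequalities in linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $O(k)$ variables suffice in the Davenport--Heilbronn theorem on real diagonal forms of degree $k$, and we find the exact exponent of the largest gap between values for a class of forms with algebraic coefficients. By a different method we obtain a linear bound for fractional parts of diagonal forms whose variables lie in a thin multiplicative semigroup.
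\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ is an integer, $\lambda_1,\ldots,\lambda_s$ are fixed non-zero real numbers, $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer. Implied constants may depend on the degrees, the coefficients and any other parameter that is held fixed.

Suppose that the $\lambda_i$ are neither all of the same sign nor all in rational ratio. The method of Davenport and Heilbronn~\cite{DH} shows that for $s\ge 2^k+1$ the inequality
\begin{equation}\label{eq:DH}
|\lambda_1x_1^k+\ldots+\lambda_sx_s^k-\mu|<\tau
\end{equation}
has infinitely many solutions, whatever the real numbers $\mu$ and $\tau>0$. Davenport and Roth~\cite{DR} reduced the number of variables to $O(k\log k)$. Following work of Freeman~\cite{Fr}, Wooley~\cite{Wo} obtained the expected order for the number of solutions, as a lower bound, when
$$
s\ge k(\log k+\log\log k+2+o(1)).
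$$
Bounds linear in $k$ are known for almost all coefficients in the sense of Lebesgue measure, see Br\"udern and Dietmann~\cite{BD} and Sun, Wang and Zhao~\cite{SWZ}. These do not apply to any prescribed form.

In Waring's problem the order $k\log k$ also stood for a long time, see~\cite{BW}. Very recently Chow and Dietmann~\cite{CD} proved that
$$
G(k)\ll k,
$$
and Davidson~\cite{Da1,Da2} has refined their argument and extended it to systems of equations and to number fields.

Our purpose is to remove the logarithm for inequalities. We use two methods. The first rests on a sharp mean value estimate for smooth Weyl sums, in the spirit of~\cite{CD}, and applies to arbitrary coefficients. The second needs a Diophantine condition on the coefficients, but it tolerates a loss of $P^{ck}$ in the mean value and therefore reaches thin sets of variables.

The results are stated in section~2, and section~3 collects the standard tools. Sections~4 and~5 contain the mean value estimate and a solubility criterion, from which Theorems~\ref{thm:all} and~\ref{thm:alg} are deduced in section~6. The second method is developed in section~7 and is used in section~8 to prove Theorem~\ref{thm:thin}.

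\section{Statement of results}

The numerical constants below are given for definiteness. No effort has been made to reduce them.

\subsection{Arbitrary coefficients}

The exponents need not be equal.

\begin{theorem}\label{thm:all}
Let $k_1,\ldots,k_s\ge2$ be integers with
$$
\Sigma=\frac1{k_1}+\ldots+\frac1{k_s}\ge 6\cdot10^6.
$$
Suppose that $\lambda_1>0$ and that the $\lambda_i$ are not all in rational ratio. Then for any fixed $\tau>0$ and all sufficiently large real $N$ the inequality
\begin{equation}\label{eq:main}
|\lambda_1x_1^{k_1}+\ldots+\lambda_sx_s^{k_s}-N|<\tau
\end{equation}
has $\gg N^{\Sigma-1}$ solutions in positive integers with $|\lambda_i|x_i^{k_i}\le2N$.
\end{theorem}

For positive coefficients the conclusion is false when $\Sigma<1$, since there are only $O(N^\Sigma)$ values up to $2N$. The hypothesis on $\Sigma$ is thus sharp apart from the constant.

\begin{corollary}\label{cor:DH}
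Let $s\ge10^7k$. If the $\lambda_i$ are neither all of the same sign nor all in rational ratio, then~\eqref{eq:DH} has infinitely many solutions in positive integers for every real $\mu$ and every $\tau>0$.
\end{corollary}

\subsection{Algebraic coefficients}

For algebraic coefficients $\tau$ may be a negative power of $N$.

\begin{theorem}\label{thm:alg}
Let $d\ge2$ and $0<\e<1$ be fixed. Suppose that the $\lambda_i$ are algebraic, that $\lambda_1>0$, and that there are at least $10^7k$ disjoint sets of $d$ indices, on each of which the $\lambda_i$ are linearly independent over $\Q$. Then for all sufficiently large real $N$ the inequality
$$
|\lambda_1x_1^k+\ldots+\lambda_sx_s^k-N|<N^{1-d+\e}
$$
has a solution in positive integers.
\end{theorem}

If the coefficients are positive and span a $\Q$-space of dimension $d$, the form has $O(N^d)$ distinct values up to $2N$. In this case the exponent cannot be improved.

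\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:alg}, let the $\lambda_i$ be positive and span a space of dimension $d$ over $\Q$. Then the largest gap between consecutive values of the form in $[N,2N]$ is $N^{1-d+o(1)}$.
\end{corollary}

At the other extreme, let all the $\lambda_i$ be positive, algebraic and linearly independent, with $s\ge2\cdot10^7k$. Taking $d=[s/(10^7k)]$ we see that the gaps are at most $N^{-cs/k}$ with an absolute $c>0$. By counting, some gap is $\gg N^{1-s/k}$.

\subsection{Variables from thin sets}

We next consider the fractional parts of a diagonal form in variables $x_i\le P$. For arbitrary coefficients and $s=O(k)$, the estimates of Baker~\cite{Ba} and Yeon~\cite{Ye} save a bounded power of $P$. Under a Diophantine condition we save a power proportional to $k$, even when the prime factors of the variables come from an arbitrary, polynomially sparse set.

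\begin{theorem}\label{thm:thin}
Let $c=10^{-10}$, and let $\cP$ be a set of primes with $|\cP\cap(x,2x]|\ge x^{1-c}$ for all large $x$. Let $s\ge10^{13}k$, and suppose that
\begin{equation}\label{eq:dioph}
\|n\lambda_i\|\gg n^{-2}\qquad(n\ge1,\ 1\le i\le s).
\end{equation}
Then for all sufficiently large $P$ and every real $\mu$ there are positive integers $x_i\le P$, with all their prime factors in $\cP$, such that
$$
\|\lambda_1x_1^k+\ldots+\lambda_sx_s^k-\mu\|<P^{-k/20}.
$$
\end{theorem}

By Roth's theorem,~\eqref{eq:dioph} holds for all real algebraic irrationals. The form takes at most $P^s$ values, so $s\ge k/20$ is necessary. Note that $c$ does not depend on $k$. Restricting $s\asymp k$ variables in this way costs a factor $P^{cs}$ in the mean value, and for this reason the first method does not apply.

\section{Preliminaries}

Let $\cA(P,R)$ be the set of positive integers up to $P$ with no prime factor above $R$. For fixed $\eta>0$ one has $|\cA(P,P^\eta)|\gg P$. Put
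$$
F(\alpha;P,R)=\sum_{x\in\cA(P,R)}e(\alpha x^k),\qquad W(\alpha)=\sum_{x\le P}e(\alpha x^k).
$$
For even $s$ the $s$-th moment of such a sum counts the solutions of an equation, so it does not increase when the range of summation is replaced by a subset. Moreover, if $\cY\subset[1,P]$ and the points $\alpha_i$ are $\gg P^{-k}$ apart modulo one, the large sieve gives
\begin{equation}\label{eq:LS}
\sum_i\Bigl|\sum_{y\in\cY}e(\alpha_iy^k)\Bigr|^s\ll P^k\int_0^1\Bigl|\sum_{y\in\cY}e(\alpha y^k)\Bigr|^sd\alpha\qquad(s\text{ even}).
\end{equation}
We shall use the bound~\cite[Lemma 8.5]{Hua}
\begin{equation}\label{eq:Hua}
\sum_{\substack{y\bmod q\\(y,q)=1}}e(by^k/q)\ll q^{1/2+\e}\qquad((b,q)=1),
\end{equation}
and the following consequence of Vinogradov's mean value theorem~\cite[Theorem 5]{BDG}.

\begin{lemma}\label{lem:BDG}
Let $J\ge3$ and $2\le i\le J$. If $|\alpha_i-a/q|\le q^{-2}$ with $(a,q)=1$, then
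$$
\sum_{z\le Z}e(\alpha_1z+\ldots+\alpha_Jz^J)\ll Z^{1+\e}\bigl(q^{-1}+Z^{-1}+qZ^{-i}\bigr)^{1/(J(J-1))}.
$$
\end{lemma}

\begin{lemma}\label{lem:Weyl}
Let $P$ be large and $\delta\ge P^{-1/(5k^2)}$. If $|W(\alpha)|\ge\delta P$, then there are integers $q\ge1$ and $a$ with $q+P^k|q\alpha-a|\ll\delta^{-k}$.
\end{lemma}

\begin{proof}
Choose coprime $a,q$ with $q\le P^{k-1/2}$ and $|q\alpha-a|\le P^{1/2-k}$. If $q>P^{1/2}$, Lemma~\ref{lem:BDG} with $J=k+1$ and $i=k$ gives $W(\alpha)\ll P^{1-1/(3k^2)+\e}$, contrary to the hypothesis. Hence $\Theta=q+P^k|q\alpha-a|\le2P^{1/2}$. By~\cite[Theorems 4.1 and 4.2]{Va2} we have $W(\alpha)\ll P\Theta^{-1/k}+\Theta$, and so $\Theta\ll\delta^{-k}$.
\end{proof}

The next statement is a form of the Hal\'asz--Montgomery inequality.

\begin{lemma}\label{lem:HM}
Let $\cY$ be a set of at most $Y$ integers and $|c_y|\le1$. Suppose that
$$
\Bigl|\sum_{y\in\cY}c_ye(\alpha_iy^k)\Bigr|\ge\delta Y\qquad(1\le i\le T),
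$$
and that for each $i$ there are at most $V$ indices $j$ with
$$
\Bigl|\sum_{y\in\cY}e((\alpha_i-\alpha_j)y^k)\Bigr|>\delta^2Y/2.
$$
Then $T\le2V\delta^{-2}$.
\end{lemma}

\begin{proof}
Multiply the $T$ sums by unimodular numbers that make them positive, add them, and apply the Cauchy--Schwarz inequality in $y$. This gives $(T\delta Y)^2\le Y(TVY+T^2\delta^2Y/2)$.
\end{proof}

Finally, we need the kernels of Fej\'er and Selberg,
$$
K_0(x)=\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^2,\qquad K(x)=\frac{K_0(x)}{1-x^2}.
$$
We have $K\le1$ everywhere and $K(x)\le0$ for $|x|\ge1$. Their Fourier transforms vanish outside $[-1,1]$, and on this interval
$$
\widehat K_0(t)=1-|t|,\qquad\widehat K(t)=1-|t|+\frac{\sin2\pi|t|}{2\pi}.
$$
Both transforms take values in $[0,1]$ and are $1+O(|t|)$.

\section{Mean values of smooth Weyl sums}

Put $C_0=5\cdot10^6$. In this section we prove the following estimate.

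\begin{proposition}\label{prop:mean}
For each $k\ge2$ there is $\eta=\eta(k)>0$ with the following property. If $s\ge C_0k$ is real and $\R/\Z$ is divided into $\asymp P^k$ equal arcs $I$, then
$$
\sum_I\,\sup_{\alpha\in I}|F(\alpha;P,P^\eta)|^s\ll P^s.
$$
In particular, $\int_0^1|F(\alpha;P,P^\eta)|^sd\alpha\ll P^{s-k}$.
\end{proposition}

This should be regarded as a version of the theorem of Chow and Dietmann, and we do not claim it as new. The use of a Gram matrix argument to reach a linear bound is theirs~\cite{CD}, see also~\cite{Da1}. The iteration over smooth numbers goes back to Vaughan~\cite{Va1}. We include a proof because we need the estimate in exactly this form.

\begin{lemma}\label{lem:fibre}
Let $j\ge1$ be a fixed integer. Let $n$ be a positive integer with $n\le Y^{1/20}$ and $n^k\le Y^{2j}$, and let $Y^{-1/(10^5j^2)}\le\delta\le1$. If $|c_y|\le1$, then there are $O(\delta^{-12})$ residues $a$ modulo $n^k$ for which
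$$
\Bigl|\sum_{\substack{y\le Y\\(y,n)=1}}c_ye(ay^k/n^k)\Bigr|\ge\delta Y.
$$
\end{lemma}

\begin{proof}
We may assume that $Y$ is large. We claim that for $q\mid n^k$ and $(b,q)=1$,
\begin{equation}\label{eq:S}
S=\sum_{\substack{y\le Y\\(y,n)=1}}e(by^k/q)\ll Yq^{-2/5}+Y^{1-1/(10^4j^2)}.
\end{equation}
Granted this, $|S|>\delta^2Y/2$ forces $q\ll\delta^{-5}$. Lemma~\ref{lem:HM} then applies with $V\ll\delta^{-10}$ and gives the result.

If $q\le Y^{1/2}$, we split the sum into periods of length $nq$ and use~\eqref{eq:Hua}. This gives $S\ll Yq^{-2/5}+nq$, which is acceptable.

Now let $q>Y^{1/2}$. Put $J=40j$ and
$$
r=n\prod_{p^v\|q}p^{[v/J]},\qquad q_i=\frac q{(q,r^i)}.
$$
Then $r\le nq^{1/J}\le Y^{1/10}$, and $q$ divides both $r^J$ and $r^k$. Also $q_i\le rq_{i+1}$ and $q_2>Y^{3/10}$. The largest $i$ with $q_i>Y^{3/10}$ therefore satisfies
$$
2\le i<\min\{J,k\},\qquad Y^{3/10}<q_i\le Y^{2/5}.
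$$
Write $y=y_0+rz$, where $y_0$ runs over the residues modulo $r$ that are coprime to $n$. Modulo one the phase is a polynomial in $z$ of degree less than $J$. Its coefficient of $z^i$ is $b\binom kiy_0^{k-i}r^i/q$, which has reduced denominator $\asymp q_i$. The variable $z$ takes $Z\asymp Y/r\ge Y^{9/10}$ consecutive values. By Lemma~\ref{lem:BDG} each progression contributes $O(Z^{1+\e}Y^{-3/(10J^2)})$, and~\eqref{eq:S} follows.
\end{proof}

For even $s$, call $\Delta\ge0$ \emph{admissible} if for every $\e>0$ there is $\eta>0$ such that
$$
\int_0^1|F(\alpha;P,P^\eta)|^sd\alpha\ll P^{s-k+\Delta+\e}.
$$
There is a least admissible number $\Delta_s$, and $0\le\Delta_s\le k$. If $R=P^\eta$ and $\eta$ is small enough in terms of $\e$, then
\begin{equation}\label{eq:unif}
\int_0^1|F(\alpha;Y,R)|^sd\alpha\ll P^\e Y^{s-k+\Delta_s}\qquad(1\le Y\le P).
\end{equation}
Indeed, this is trivial for $Y\le P^{\e/k}$, and otherwise $R\le Y^{k\eta/\e}$.

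\begin{lemma}\label{lem:iterate}
Let $s\ge2k+4$ and $t\ge0$ be even, let $1\le j\le k/50$ be an integer, and put $\sigma=10^{-6}j^{-2}$. Then
$$
\Delta_{s+t}\le\max\{\Delta_s-t\sigma,\ 13k\sigma/j\}.
$$
\end{lemma}

\begin{proof}
Write $u=s+t$, $\Delta=\Delta_u$, $F(\alpha)=F(\alpha;P,R)$, and
$$
M=P^{j/k},\qquad D=P^{\sigma/(k+13)}.
$$
Let $E_1$ be the set of $\alpha\in[0,1)$ with $|F(\alpha)|\le P^{1-\sigma}$. Then
\begin{equation}\label{eq:E1}
\int_{E_1}|F|^u\ll P^{u-k+\Delta_s-t\sigma+\e}.
\end{equation}
Let $E_2$ be the set of $\alpha$ for which $|F(\alpha)|\le d^{1/2}|F(d^k\alpha;P/d,R)|$ for some integer $d$ with $D<d\le P$. By~\eqref{eq:unif} and $u\ge2k+4$,
\begin{equation}\label{eq:E2}
\int_{E_2}|F|^u\ll P^\e\sum_{d>D}d^{u/2}(P/d)^{u-k+\Delta}\ll P^{u-k+\Delta+\e}D^{-1}.
\end{equation}
Let $E$ be the rest of $[0,1)$.

We show that for $m\in\cA(MR,R)$ the map $\alpha\mapsto m^k\alpha\pmod1$ is at most $O(P^{13\sigma})$-to-one on $E$. For $g\mid m$, the part of $F(\alpha)$ with $(x,m)=g$ is
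$$
F^{(g)}(\alpha)=\sum_{h\mid m/g}\mu(h)F\bigl((gh)^k\alpha;P/(gh),R\bigr).
$$
If $\alpha\notin E_2$, the divisors $g>D$ contribute at most $P^{o(1)}D^{-1/2}|F(\alpha)|\le|F(\alpha)|/2$ in total. Hence for each $\alpha\in E$ there is $g\le D$ with
\begin{equation}\label{eq:Fg}
|F^{(g)}(\alpha)|\ge P^{1-\sigma}/(2D).
\end{equation}
Fix $g$, and put $n=m/g$ and $Y=P/g$. On a fibre $\alpha=\alpha_0+a/m^k$ we have
$$
F^{(g)}(\alpha)=\sum_{\substack{y\in\cA(Y,R)\\(y,n)=1}}e(\alpha_0g^ky^k)\,e(ay^k/n^k).
$$
For small $\eta$ the hypotheses of Lemma~\ref{lem:fibre} hold with $\delta=P^{-\sigma}/(2D)$. So~\eqref{eq:Fg} holds for $O(g^k\delta^{-12})$ residues $a$ modulo $m^k$. Summing over $g\le D$ we get $O(D^{k+13}P^{12\sigma})=O(P^{13\sigma})$, as claimed.

Every $x\in\cA(P,R)$ with $x>M$ has a divisor $m$ with $M<m\le MR$. Choosing one such divisor for each $x$, we obtain
$$
F(\alpha)=\sum_{\substack{m\in\cA(MR,R)\\ m>M}}F_m(m^k\alpha)+O(M),
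$$
where $F_m(\beta)$ is the sum of $e(\beta y^k)$ over a subset of $\cA(P/M,R)$. On $E$ the error term is $o(|F(\alpha)|)$. H\"older's inequality, the bound for the fibres and~\eqref{eq:unif} give
\begin{equation}\label{eq:E}
\begin{split}
\int_E|F|^u&\ll(MR)^u\max_m\int_E|F_m(m^k\alpha)|^ud\alpha\\
&\ll(MR)^uM^{-k}P^{13\sigma}\max_m\int_0^1|F_m|^u
\ll R^uP^{u-k+\Delta+13\sigma+\e}M^{-\Delta}.
\end{split}
\end{equation}
By~\eqref{eq:E1},~\eqref{eq:E2} and~\eqref{eq:E}, the number
$$
\max\Bigl\{0,\ \Delta_s-t\sigma,\ \Delta-\frac\sigma{k+13},\ \Delta+13\sigma-\frac{j\Delta}k\Bigr\}
$$
is admissible for $u$. If the lemma were false, this number would be less than $\Delta$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Start with $s_0=2k+4$. Suppose that $\Delta_{s_n}\le8^{-n}k$ and $2^n\le k/50$. Apply Lemma~\ref{lem:iterate} with $j=2^n$ and with $t$ the least even integer not below $10^6\,2^{-n}k$. For $s_{n+1}=s_n+t$ we get $\Delta_{s_{n+1}}\le8^{-n-1}k$. We stop at the first $n$ with $2^n>k/50$, and obtain an even $u\le3\cdot10^6k$ with $\Delta_u\le50^3k^{-2}$. Fix the value of $\eta$ that corresponds to $u$ and $\e=k^{-2}$.

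Let $|F|\ge\delta P$ at $T$ points which are $P^{-k}$ apart modulo one. If $\delta\le P^{-1/(11k^2)}$, then~\eqref{eq:LS} gives
$$
T\ll\delta^{-u}P^{(50^3+1)/k^2}\le\delta^{-4\cdot10^6k}.
$$
For larger $\delta$ we use Lemma~\ref{lem:HM} with $\cY=[1,P]\cap\Z$. By Lemma~\ref{lem:Weyl} we may take $V\ll\delta^{-6k}$, so that $T\ll\delta^{-6k-2}$.

Thus $T\ll\delta^{-4\cdot10^6k}$ in all cases. Now pick a maximum point in each closed arc, split these points into $O(1)$ separated families, and sum over dyadic $\delta$.
\end{proof}

\section{A criterion for solubility}

The argument of this section is a variant of Freeman's form~\cite{Fr} of the Davenport--Heilbronn method. Let $\lambda_1>0$, and define $P_i$ by
$$
\lambda_1P_1^{k_1}=2N,\qquad|\lambda_i|P_i^{k_i}=N/(2s)\quad(i\ge2).
$$
Let $\cU$ be a set of indices containing $1$. Choose the $x_i$ independently and uniformly, from $[1,P_i]\cap\Z$ if $i\in\cU$ and from $\cA(P_i,P_i^{\eta(k_i)})$ otherwise. Put
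$$
Z=\sum_{i=1}^s\lambda_ix_i^{k_i},\qquad f_i(\alpha)=\E\,e(\alpha\lambda_ix_i^{k_i}).
$$

\begin{lemma}\label{lem:criterion}
Let $0<\tau\le1$, where $\tau$ may depend on $N$. Assume that the following conditions hold for large $N$:
\begin{itemize}
\item[(i)] $\displaystyle\int_{|\alpha|\le1/\tau}\prod_{i\notin\cU}|f_i(\alpha)|\,d\alpha\ll\frac1N$;
\item[(ii)] for every fixed $Q$, if $|\alpha|\le1/\tau$ and some positive integer $q\le Q$ satisfies $\|q\lambda_i\alpha\|\le Q/N$ for all $i\in\cU$, then $\alpha\ll_Q1/N$.
\end{itemize}
Then $\Pb(|Z-N|<\tau)\gg\tau/N$ for large $N$.
\end{lemma}

\begin{proof}
Let $\delta,\theta\in(0,1/2)$ be constants, to be chosen below, and put
$$
I_1=\frac1\tau\,\E K\Bigl(\frac{Z-N}\tau\Bigr),\qquad
I_2=\frac1{\theta N}\,\E K_0\Bigl(\frac{Z-N}{\theta N}\Bigr).
$$
For any $x_2,\ldots,x_s$ there are $\gg\theta P_1$ values of $x_1$ with $|Z-N|\le\theta N/2$. Hence $I_2\ge c_1/N$ for large $N$, with $c_1>0$ independent of $\theta$. By Fourier inversion,
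$$
|I_1-I_2|\le\int_{|\alpha|\le1/\tau}\bigl|\widehat K(\tau\alpha)-\widehat K_0(\theta N\alpha)\bigr|\prod_{i=1}^s|f_i(\alpha)|\,d\alpha.
$$
By (i), the points with $\prod_{i\in\cU}|f_i(\alpha)|\le\delta$ contribute $O(\delta/N)$. At any other point Lemma~\ref{lem:Weyl} applies to each $i\in\cU$. Taking for $q$ the product of the resulting denominators, we deduce from (ii) that $|\alpha|\le A/N$ with $A=A(\delta)$. There the difference of the transforms is $O(\theta A)$. Thus
$$
|I_1-I_2|\ll(\delta+\theta A^2)/N,
$$
with a constant independent of $\delta$ and $\theta$. Choosing first $\delta$ and then $\theta$ small, we get $I_1\ge c_1/(2N)$. Since $\Pb(|Z-N|<\tau)\ge\tau I_1$, the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:alg}}

\subsection{Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:DH}}

We may assume that $\tau\le1$ and that $\lambda_2/\lambda_1$ is irrational. Take $\cU=\{1,2\}$ and put $\Sigma'=\sum_{i\ge3}1/k_i\ge C_0$. By Proposition~\ref{prop:mean} and periodicity,
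$$
\int_{|\alpha|\le1/\tau}|f_i(\alpha)|^{k_i\Sigma'}d\alpha\ll\frac1N\qquad(i\ge3).
$$
Condition (i) follows by H\"older's inequality.

Under the hypothesis of (ii) we have $q\lambda_i\alpha=a_i+O(1/N)$ for $i=1,2$, with bounded integers $a_i$. Then $a_1\lambda_2-a_2\lambda_1\ll1/N$. The left side takes finitely many values, so it vanishes for large $N$. Hence $a_1=0$ and $\alpha\ll1/N$.

Lemma~\ref{lem:criterion} therefore applies. There are $\gg N^\Sigma$ equally likely choices of the variables, so~\eqref{eq:main} has $\gg N^{\Sigma-1}$ solutions.

In the setting of Corollary~\ref{cor:DH}, some positive and some negative coefficient have an irrational ratio. Let $j$ be a third index. After changing all signs if necessary, we have $\lambda_j<0$. It remains to apply Theorem~\ref{thm:all} to the other variables, with $N=\mu-\lambda_jx_j^k$ and $x_j\to\infty$.

\subsection{Proof of Theorem~\ref{thm:alg}}

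Put $\tau=N^{1-d+\e}$, and call the given sets of indices \emph{blocks}. By Schmidt's theorem~\cite{Sc}, if the real algebraic numbers $1,\vartheta_1,\ldots,\vartheta_{d-1}$ are linearly independent over $\Q$, then for any $\e'>0$
$$
\max_j\|n\vartheta_j\|\gg|n|^{-1/(d-1)-\e'}\qquad(n\in\Z,\ n\ne0).
$$
Consequently, for a block $B$, fixed $Q$ and large $N$,
\begin{equation}\label{eq:inj}
|\gamma|\le Q/\tau,\quad\max_{i\in B}\|\lambda_i\gamma\|\le Q/N\quad\Longrightarrow\quad\gamma\ll1/N.
\end{equation}
Indeed, take $i\in B$ and let $n$ be the integer nearest to $\lambda_i\gamma$. Then $n\ll N^{d-1-\e}$, and $\|n\lambda_j/\lambda_i\|\ll1/N$ for all $j\in B$. This forces $n=0$.

Let $\cU$ consist of one block together with the index $1$. Condition (ii) is then~\eqref{eq:inj} with $\gamma=q\alpha$.

At least $t=C_0k$ blocks are disjoint from $\cU$. Let $B$ be one of them, and divide $\R/\Z$ into $\lceil N\rceil$ equal arcs. Prescribe an arc for each of the numbers $\lambda_i\alpha$, $i\in B$. By~\eqref{eq:inj}, the corresponding set of $\alpha\in[-1/\tau,1/\tau]$ has diameter $O(1/N)$. Summing over all choices of arcs and using Proposition~\ref{prop:mean}, we get
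$$
\int_{|\alpha|\le1/\tau}\prod_{i\in B}|f_i(\alpha)|^td\alpha\ll\frac1N\prod_{i\in B}\sum_I\sup_{\beta\in I}\frac{|F(\beta;P_i,P_i^\eta)|^t}{P_i^t}\ll\frac1N.
$$
H\"older's inequality over $t$ such blocks gives (i), and Lemma~\ref{lem:criterion} completes the proof.

\section{Sums of dilates at many scales}

We now prepare the proof of Theorem~\ref{thm:thin}. Suppose that an exponential sum is large on some set of frequencies. By H\"older's inequality it is then large on many sums of these frequencies, which contradicts a mean value estimate if those sums are well spread. This amplification goes back to Vinogradov and Karatsuba, and we use it in the manner of Bourgain and Garaev~\cite{BG}. Here the spreading comes from dilating the frequencies by $k$-th powers of very different sizes. The scale-by-scale analysis borrows from Bourgain~\cite{Bo} and from the local use of Marstrand's theorem by Hochman and Shmerkin~\cite{HS}.

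Let $\cS$ be the set of positive integers with all prime factors in $\cP$. Put $L=10C_0k$ and let $H$ be a large integer. Fix primes $m_i\in\cP$ with
$$
H^{i/k}<m_i\le2H^{i/k}\qquad(1\le i\le L),
$$
and let $\cW=\cP\cap(H^2,2H^2]$, so that $|\cW|\ge H^{2-2c}$.

A \emph{cell of level $n$} is a set $\Z\cap[aH^n,(a+1)H^n)$ with $a\in\Z$. For $\h=(h_1,\ldots,h_L)\in[0,1]^L$ put $|\h|=h_1+\ldots+h_L$. Let $\cC(\h)$ be the set of probability measures $\nu$ on $\Z\cap[0,H^L)$ such that
$$
\nu(I')\le H^{-h_n}\nu(I)
$$
whenever $1\le n\le L$ and $I'\subset I$ are cells of levels $n-1$ and $n$. The set $\cC(\h)$ is convex, and it grows when the entries of $\h$ are decreased.

A \emph{type} is a vector $\h\in[0,1]^L$ for which $\ell=|\h|$ is an integer, $\ell\ge64$, and all the numbers $h_nL/\ell$ are integers. These integers add up to $L$, so there are at most $L4^L\le8^L$ types.

\begin{lemma}\label{lem:type}
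Let $\cB\subset\Z\cap[0,H^L)$. Either $|\cB|\le H^{128+o(1)}$, or there is a type $\h$ such that $|\cB|\le H^{2|\h|+2+o(1)}$ and $\cB$ supports a measure from $\cC(\h)$.
\end{lemma}

\begin{proof}
We prune $\cB$ for $n=1,\ldots,L$ in turn. Sort the occupied cells of level $n$ into dyadic classes according to their number of occupied subcells of level $n-1$. Keep the class that carries most points, and discard subcells so that each remaining cell has the same number $H^{h_n^*}$ of them. At every stage the occupied subcells contain equally many points, so each step loses a factor $O(\log H)$.

The uniform measure on the final set lies in $\cC(\h^*)$, and $|\cB|\le H^{|\h^*|+o(1)}$. If $|\h^*|<128$ we are done. Otherwise put $\ell=[|\h^*|/2]$. The integers $[h_n^*L/\ell]$ add up to at least $2L-L=L$. Decreasing them until the sum is $L$, we obtain a type $\h\le\h^*$ with $|\h|=\ell$.
\end{proof}

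\begin{lemma}\label{lem:spread}
Let $\h$ be a type, $\ell=|\h|$, and let $\cJ\subset\{1,\ldots,L\}$ with $|\cJ|\ge L/2$. There is a set $\cI\subset\cJ$ with $|\cI|\le128L/\ell$ and with the following property. Let $\beta_i,w_i$ $(i\in\cI)$ be independent, where each $\beta_i$ has a law from $\cC(\h)$ and each $w_i$ is uniform on $\cW$. Then
$$
\Xi=\sum_{i\in\cI}(m_iw_i)^k\beta_i
$$
satisfies $\Pb(\Xi\in\Lambda)\ll H^{-1/8}$ for every set $\Lambda$ of at most $H^{L/32}$ integers.
\end{lemma}

\begin{proof}
We first choose $\cI$. Put $h_n=0$ for $n\notin[1,L]$. The numbers $\sum_{i\in\cJ}h_{a-i}$, for $2\le a\le2L$, are at most $\ell$ each and add up to at least $L\ell/2$. So at least $L/4$ of them are $\ge\ell/8$. Put each $i\in\cJ$ into $\cI$ independently with probability $64/\ell$. For the values of $a$ just found, the sum
$$
h(a)=\sum_{i\in\cI}h_{a-i}
$$
has mean at least $8$ and variance at most its mean. By Chebyshev's inequality, $\Pb(h(a)<1)\le8/49<1/6$. By Markov's inequality, with probability greater than $2/3$ we have $h(a)\ge1$ for at least half of these $a$, and with probability at least $1/2$ we have $|\cI|\le128L/\ell$. Fix an outcome with both properties. Then $\cN=\{a:h(a)\ge1\}$ has at least $L/8$ elements.

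Next we decompose $\Lambda$. For $\xi\in\Lambda$ let $n_r(\xi)$ be the number of points of $\Lambda$ in the cell of level $r$ containing $\xi$. This is non-decreasing in $r$ and lies between $1$ and $|\Lambda|$, so
$$
\prod_{a\in\cN}\frac{n_{a+2k}(\xi)}{n_{a+2k-2}(\xi)}\le|\Lambda|^2\le H^{|\cN|/2}.
$$
Hence $\Lambda$ is the union, over $a\in\cN$, of the sets $\Lambda_a$ on which the $a$-th factor is at most $H^{1/2}$. Fix $a\in\cN$, and call the cells of level $a+2k-2$ \emph{small}. A cell of level $a+2k$ contains at most $H^{1/2}$ small cells that meet $\Lambda_a$.

We condition on all the $w_i$, on the cell of level $a-i$ containing $\beta_i$ when $1\le a-i\le L$, and on $\beta_i$ itself for the other $i$. This confines $\Xi$ to an interval of length $O(H^{a+2k})$, in which only $O(H^{1/2})$ small cells meet $\Lambda_a$. Let $\beta_i'$ be conditionally independent copies of the $\beta_i$, and form $\Xi'$ from them with the same $w_i$. The Cauchy--Schwarz inequality, applied over these small cells and then over the conditioning, gives
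\begin{equation}\label{eq:coll}
\Pb(\Xi\in\Lambda_a)^2\ll H^{1/2}\,\Pb\bigl(|\Xi-\Xi'|<H^{a+2k-2}\bigr).
\end{equation}

The pairs $(\beta_i,\beta_i')$ are independent of each other and of the $w_i$. When $1\le a-i\le L$, the definition of $\cC(\h)$ gives
$$
\Pb\bigl(|\beta_i-\beta_i'|<H^{a-i-1}\bigr)\le3H^{-h_{a-i}}.
$$
Since $h(a)\ge1$, outside an event of probability $O(H^{-1})$ some such $i$ has $|\beta_i-\beta_i'|\ge H^{a-i-1}$. Fix all variables except this $w_i$. Then $\Xi-\Xi'$ is a monotonic function of $w_i$, and it changes by at least
$$
H^i\cdot H^{2k-2}\cdot H^{a-i-1}=H^{a+2k-3}
$$
when $w_i$ increases by one. So $|\Xi-\Xi'|<H^{a+2k-2}$ for only $O(H)$ values of $w_i$. The probability on the right of~\eqref{eq:coll} is therefore $O(H^{-1}+H/|\cW|)=O(H^{-3/4})$. This gives $\Pb(\Xi\in\Lambda_a)\ll H^{-1/8}$, and we sum over $a\in\cN$.
\end{proof}

\section{Proof of Theorem~\ref{thm:thin}}

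\subsection{One variable}

Large values at different scales might come from disjoint parts of the range of summation, and then they could not be combined. To rule this out, we choose the distribution of the variable by a duality argument. For a type $\h$ put
$$
\delta_\h=H^{-|\h|/(2560L)}.
$$

\begin{lemma}\label{lem:one}
Let $\lambda$ satisfy $\|n\lambda\|\gg n^{-2}$, and let $H$ be large. There are random variables $X_1,\ldots,X_L$ with values in $\cS$ and with $X_i^k\le H^{8L}$ such that the following holds. For every type $\h$, at least $L/2$ of the indices $i$ satisfy
\begin{equation}\label{eq:good}
\sum_\beta\nu(\beta)\,\bigl|\E\,e(\lambda\beta X_i^k)\bigr|\le\delta_\h\qquad\text{for all }\nu\in\cC(\h).
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=H^{6L/k}$ and fix an integer $r\ge1/\eta(k)$. Let $\Omega_0$ be the set of products of $r$ primes from $\cP\cap(Y^{1/r}/2,Y^{1/r}]$. Then $\Omega_0\subset\cA(Y,Y^\eta)$ and $|\Omega_0|\gg Y^{1-c}$.

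Let $\cG(i,\h)$ be the set of functions
$$
g(y)=\sum_\beta b(\beta)\,\frac1{|\cW|}\sum_{w\in\cW}e\bigl(\lambda\beta(m_iwy)^k\bigr),
$$
where the complex coefficients satisfy $|b(\beta)|\le\nu(\beta)$ for some $\nu\in\cC(\h)$. This set is convex. Call the pair $(i,\h)$ \emph{bad} for a set $\Omega\subset\Omega_0$ if some $g\in\cG(i,\h)$ has $\operatorname{Re}g>\delta_\h$ at every point of $\Omega$. A bad pair stays bad for every subset.

Start with $\Omega=\Omega_0$. Whenever a subset of relative density at least $8^{-L}$ has more bad pairs than $\Omega$, replace $\Omega$ by that subset. This process ends after at most $L8^L$ steps. The final set $\Omega$ has $|\Omega|\gg Y^{1-c}$, and a pair which is not bad for $\Omega$ is not bad for any subset of relative density at least $8^{-L}$.

\medskip
\emph{Step 1: for each type $\h$, fewer than $L/2$ pairs $(i,\h)$ are bad for $\Omega$.}
Put
$$
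\phi(\xi)=\frac1{|\Omega|}\sum_{y\in\Omega}e(\lambda\xi y^k),\qquad
\Lambda=\{\xi\in\Z:\ |\xi|\le H^{3L},\ |\phi(\xi)|\ge H^{-1/8}\}.
$$
The points $\lambda\xi$ with $|\xi|\le H^{3L}$ are $\gg H^{-6L}=Y^{-k}$ apart modulo one. Using~\eqref{eq:LS} and Proposition~\ref{prop:mean} with the even exponent $t=C_0k=L/10$, we get
$$
|\Lambda|\ll H^{t/8}Y^{ct}=H^{L/80+6cC_0L}.
$$
As $6cC_0=0.003$, we have $|\Lambda|\le H^{L/32}$ for large $H$.

Suppose that the set $\cJ$ of bad indices has $|\cJ|\ge L/2$. For $i\in\cJ$ let $g_i$ be a function that witnesses this, and let $\nu_i$ be the corresponding measure. Take $\cI$ and $\Xi$ as in Lemma~\ref{lem:spread}, with $\beta_i$ of law $\nu_i$, and let $\Xi^*$ be an independent copy of $\Xi$. Note that $0\le\Xi\le H^{3L}$. Expanding the product, we obtain
\begin{align*}
H^{-1/10}\le\delta_\h^{2|\cI|}&\le\frac1{|\Omega|}\sum_{y\in\Omega}\prod_{i\in\cI}|g_i(y)|^2\le\E|\phi(\Xi-\Xi^*)|\\
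&\le H^{-1/8}+\Pb(\Xi\in\Xi^*+\Lambda)\ll H^{-1/8}.
\end{align*}
This is a contradiction for large $H$.

\medskip
\emph{Step 2: construction of $X_i$.}
Fix $i$, and consider the types $\h$ for which $(i,\h)$ is not bad. Let $\mathcal K\subset\R^\Omega$ be the convex hull of the functions $\delta_\h^{-1}\operatorname{Re}g$, where $\h$ is such a type and $g\in\cG(i,\h)$. Since each $\cG(i,\h)$ is convex, every element of $\mathcal K$ is a convex combination with one function for each type. If such a combination exceeded $1$ throughout $\Omega$, one of these functions would exceed $1$ on a subset of relative density at least $8^{-L}$. The choice of $\Omega$ excludes this.

Thus $\mathcal K$ is disjoint from the open convex set $\{v:\ v(y)>1\text{ for all }y\in\Omega\}$. A separating linear functional is bounded below on this set, so its coefficients are non-negative. Normalizing it, we get a probability measure $\pi_i$ on $\Omega$ such that
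$$
\sum_{y\in\Omega}\pi_i(y)\operatorname{Re}g(y)\le\delta_\h
$$
for all the types considered and all $g\in\cG(i,\h)$. If there are no such types, any $\pi_i$ will do.

Put $X_i=m_iwy$, where $w$ is uniform on $\cW$ and $y$ is independent of $w$ with law $\pi_i$. Then $X_i\in\cS$ and $X_i^k\le4^kH^{7L+2k}\le H^{8L}$. Taking $|b(\beta)|=\nu(\beta)$ with suitable arguments, we obtain~\eqref{eq:good} whenever $(i,\h)$ is not bad.
\end{proof}

\subsection{Many variables}

\begin{lemma}\label{lem:many}
Let $n=20480L$, let $\lambda_1,\ldots,\lambda_n$ satisfy~\eqref{eq:dioph}, and let $H$ be large. There are random variables $x_1,\ldots,x_n$ with values in $\cS$ and with $x_j^k\le H^{8L}$ such that $Z=\lambda_1x_1^k+\ldots+\lambda_nx_n^k$ satisfies
$$
\sum_{0\le\beta<H^L}|\E\,e(\beta Z)|\le H^{129}.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:one} to each $\lambda_j$, and choose indices $i_1,\ldots,i_n$ from $\{1,\ldots,L\}$ independently and uniformly. For a given type, inequality~\eqref{eq:good} holds for $(\lambda_j,i_j)$ with probability at least $1/2$. By Hoeffding's inequality, the probability that it holds for fewer than $n/4$ values of $j$ is at most $e^{-n/8}<8^{-L}$. We can therefore fix the $i_j$ so that, for every type,~\eqref{eq:good} holds for at least $n/4$ values of $j$.

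Let the $x_j$ be independent with the laws so selected, and put $\phi_j(\beta)=|\E\,e(\lambda_j\beta x_j^k)|$. We have to bound $\sum_\beta\prod_j\phi_j(\beta)$. The points $\beta$ at which some $\phi_j(\beta)\le H^{-L}$ contribute at most $1$. The others fall into $H^{o(1)}$ classes $\cB$, on each of which every $\phi_j$ varies by a factor of at most $2$.

Apply Lemma~\ref{lem:type} to a class $\cB$. In the first case the class contributes at most $H^{128+o(1)}$. In the second case,~\eqref{eq:good} shows that at least $n/4$ of the $\phi_j$ are at most $2\delta_\h$ throughout $\cB$. The contribution is then
$$
\ll|\cB|\,\delta_\h^{n/4}=|\cB|\,H^{-2|\h|}\le H^{2+o(1)}.
$$
Summing over the classes completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

Take $H=[P^{k/(9L)}]$ and $T=H^{L/2}$. Since $2n\le10^{13}k$, we may apply Lemma~\ref{lem:many} to two disjoint groups of coefficients and obtain independent sums $Z_1$ and $Z_2$. The unused variables are set equal to $1$ and absorbed in $\mu$.

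As in Vinogradov's treatment of Waring's problem, we multiply all variables of the second group by a common factor $z$. We take $z$ uniform on $\cP\cap(H^{300},2H^{300}]$ and independent of the rest. This set has at least $H^{299}$ elements. The resulting variables lie in $\cS$, their $k$-th powers are at most $H^{9L}\le P^k$, and the form takes the value $Z=Z_1+z^kZ_2$.

For $1\le h\le T$ the integers $hz^k$ are distinct for distinct $z$ and are less than $H^L$. By Lemma~\ref{lem:many}, $|\E\,e(hz^kZ_2)|\le H^{129-299}$. Using the lemma again for $Z_1$, we get
$$
\sum_{1\le h\le T}|\E\,e(hZ)|\le H^{129}\cdot H^{-170}<\frac12.
$$
By Poisson summation,
$$
\E\sum_{a\in\Z}K\bigl(T(Z-\mu+a)\bigr)=\frac1T\sum_{|h|\le T}\widehat K(h/T)\,\E\,e\bigl(h(Z-\mu)\bigr)>0.
$$
Since $K(x)\le0$ for $|x|\ge1$, some value of $Z$ satisfies $\|Z-\mu\|<1/T$. Finally $T\gg P^{k/18}$, and Theorem~\ref{thm:thin} follows.

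\section{Comments}

Our results determine the order of magnitude of the number of variables, but not the constant. The proofs of Theorems~\ref{thm:all} and~\ref{thm:alg} use section~4 only through Proposition~\ref{prop:mean}. Any smaller value of $C_0$ there gives Theorem~\ref{thm:all} for $\Sigma\ge C_0+1$.

In the proof of Theorem~\ref{thm:thin} the proposition serves only to bound the set $\Lambda$ in Step~1 of Lemma~\ref{lem:one}. There a loss of $Y^{k/1000}$ in the mean value would do no harm. The older estimates of Vaughan~\cite{Va1} are enough for this, so the second method does not depend on the first.

Neither method gives a linear bound for irrational exponents. The first uses congruences modulo $m^k$. The second uses the periodicity of the exponential sum to bound $\Lambda$.

\end{document}
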